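\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\half}{\tfrac12}
\newcommand{\heading}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{Arctangent identities in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend McShane's arctangent identity from the one holed torus to hyperbolic surfaces of every positive genus, closed surfaces included. Each nonzero mod 2 homology class gives a series over simple multigeodesics whose sum is $\pi^{-\chi}$. We show that its variation along Fenchel--Nielsen twists vanishes, and then find its value by pinching a pants decomposition.
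\end{abstract}

\noindent{\bf Conventions:}
\begin{enumerate}
\item $M$ is a compact connected oriented surface of genus $g$ with boundary components $\delta_1,\dots,\delta_b$, where $b\ge0$. We assume $\chi=\chi(M)<0$ and put $N=3g-3+b$. The cover in Theorem \ref{main} requires $g\ge1$.
\item For a hyperbolic structure $x$, $L_j$ is the length of $\delta_j$. A cusp has $L_j=0$, and a cone point of angle $\theta_j$ has $L_j=\ii\theta_j$. The Teichm\"uller space with given $L=(L_j)$ is $\T(L)$.
\item A \emph{curve} is an essential nonperipheral simple closed curve, up to isotopy. A \emph{multicurve} is a sum $m=\sum k_i\gamma_i$ of distinct disjoint curves with positive integer weights, and $m=0$ is allowed. We write $l_m=\sum k_il_{\gamma_i}$ and $|m|=\sum k_i$.
\end{enumerate}

\section{Introduction}

For a one holed torus with boundary length $L$, McShane \cite{M1} proved that
\begin{equation}\label{torus}
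\sum_\gamma\arctan\left(\frac{\cosh(L/4)}{\sinh(l_\gamma/2)}\right)=\frac{3\pi}{2},
\end{equation}
the sum being over all curves. He shows that the derivative of the series along each twist is zero, and then lets the systole tend to zero. Each of the three mod 2 classes of curves contributes $\pi/2$ to (\ref{torus}). This is due to McShane \cite{M2} for a cusp, and to Tan, Wong and Zhang \cite{TWZ} for a geodesic boundary or a cone point.

\heading{A question}

There is a similar identity on the closed surface of genus two \cite{M3,TWZ}. It comes from the hyperelliptic involution, as (\ref{torus}) comes from the elliptic one. Identities valid on all closed surfaces were found by Luo and Tan \cite{LT}, using dilogarithms, and by Huang \cite{Hu}, using a marked point. They are of a different kind and do not reduce to (\ref{torus}).

\medskip\noindent{\bf Question:} What form does (\ref{torus}) take on a surface of arbitrary genus, where no involution is available?

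\heading{Height functions}

For $L<2l$ one has
$$2\arctan\left(\frac{\cosh(L/4)}{\sinh(l/2)}\right)=\sum_{n\in\frac12+\ZZ}\frac{e^{nL/2-|n|l}}{n\sin\pi n}.$$
We read $n$ as the value of a function on a double cover, which jumps from $n$ to $-n$ across the geodesic.

Cut $M$ along a nonseparating curve $\gamma_1$ and glue two copies crosswise. This gives a connected double cover $\tilde M$, with deck involution $\iota$. It depends only on the class of $\gamma_1$ in the mod 2 homology of the capped off surface, so there are $2^{2g}-1$ such covers. Fix one, and choose a lift $\tilde\delta_j$ of each $\delta_j$.

Let $S$ be a set of distinct disjoint curves. A \emph{height function with support $S$} is a locally constant function
$$h:\tilde M\setminus\tilde S\to\half+\ZZ,\qquad h\circ\iota=-h,$$
with a nonzero jump across every component of the preimage $\tilde S$. The absolute values of the jumps are the weights of a multicurve $m(h)$ supported on $S$. Put
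$$\phi(n)=n\sin\pi n,\qquad w(h)=\prod_R\phi(h|_R)^{\chi(R)},\qquad h_j=h(\tilde\delta_j),$$
where $R$ runs over the components of $M\setminus S$. Since $\phi$ is even, $w(h)$ is a well defined rational number.

\heading{Statement of results}

\begin{theorem}\label{main}
Let $g\ge1$. For every cover $\tilde M$ as above,
\begin{equation}\label{Z}
Z(x):=\sum_h w(h)\exp\Big(\half\sum_jh_jL_j-\half\, l_{m(h)}\Big)=\pi^{-\chi},
\end{equation}
where $h$ runs over all height functions, in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ is closed, or each $\delta_j$ is a cusp or a cone point of angle less than $\pi$. The series converges absolutely.
\item[(b)] Each $\delta_j$ is a cusp or a geodesic of any length. The series converges absolutely if $\sum L_j$ is less than the length of every curve. In general the terms with a given support $S$ are summed first, by the analytic continuation (\ref{poly}), and the resulting series over $S$ converges absolutely.
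\end{enumerate}
\end{theorem}

On the one holed torus, $S$ must be a single curve in the chosen class. Its contribution is twice the summand of (\ref{torus}), for every $L$ (section 8). Adding the three classes gives (\ref{torus}). On a closed surface, a single curve $\gamma$ in the chosen class contributes
$$2\sum_{k\ge0}(k+\half)^{2-2g}e^{-(k+\frac12)l_\gamma},$$
and the whole series sums to $\pi^{2g-2}$.

The proof has the same two steps as McShane's. The first is a general theorem on the variation of length series. For $m=\sum k_i\gamma_i$ put
$$\vartheta_m=\prod_i2\cosh(k_il_{\gamma_i}/2).$$
These functions are a basis of a Poisson algebra $\A$ of functions on $\T(L)$ (section 3). Call a linear form $\nu$ on $\A$ a \emph{Poisson trace} if $\nu(\{\vartheta_\alpha,F\})=0$ for all curves $\alpha$ and all $F\in\A$.

\begin{theorem}\label{var}
Let $x$ be a complete structure of finite area, or a structure with real $L$ sufficiently close to one. Let $\nu$ be a Poisson trace with $|\nu(\vartheta_m)|\le Ce^{\lambda l_m(x)}$ for some $\lambda<1/2$. Then for every curve $\alpha$, with twist vector field $t(\alpha)$, the series
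$$\sum_m\nu(\vartheta_m)\,t(\alpha)\,e^{-l_m/2}$$
converges absolutely at $x$, and its sum is $0$.
\end{theorem}

This is proved in section 5, from a summation formula obtained in section 4 by means of a random walk. In section 6 we show that the coefficients of (\ref{Z}) define a Poisson trace. The second step, finding the constant, is carried out in section 7. Section 8 deals with long boundaries.

\heading{Generalizations}

The trivial cover gives a one parameter family of identities, valid in genus zero as well (section 9).

\begin{theorem}\label{trivial}
Let $x$ be complete of finite area, with $\chi\le-2$, and let $a\in\CC\setminus\ZZ$. Define $m(h)$ and $w(h)$ as above for locally constant functions $h:M\setminus S\to a+\ZZ$ with nonzero jumps, now using $\phi(a+k)=(-1)^k(a+k)$ and allowing $S=\emptyset$. Then, with absolute convergence,
$$\sum_hw(h)\,e^{-l_{m(h)}/2}=\Big(\frac{\pi}{\sin\pi a}\Big)^{-\chi}.$$
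\end{theorem}

We do not treat cone angles $\ge\pi$, nor surfaces having both cone points and geodesic boundary.

{\bf Note.} The $\vartheta_m$ form the bracelets basis of Fock and Goncharov \cite{FG} and D.~Thurston \cite{DT}. Reading the coefficient of $\vartheta_m$ in a chart adapted to $m$ is an idea from the theory of theta functions \cite{GHKK}. The weights $w(h)$ are half-integer analogues of those in Witten's formula for two dimensional Yang--Mills theory \cite{Wi}, which gives a trace on the skein algebra \cite{BFK2}. The computation at a crossing in section 6 is a form of the Makeenko--Migdal equation \cite{MM}.

\section{Lengths of multicurves}

The number of multicurves of length at most $t$ is bounded by a polynomial in $t$; we use this without comment. The holonomy extends holomorphically in the Fenchel--Nielsen coordinates $(L,l,\tau)$ near each of the structures we consider.

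For cone angles less than $\pi$ the usual facts remain true \cite{TWZ,DP}. Curves are realised by simple geodesics, which avoid a fixed neighbourhood of the cone points. Essential simple arcs in a pair of pants are realised by orthogeodesics. Disjoint simple geodesics $\gamma$ have disjoint collars of half-width $\operatorname{arcsinh}(\cos(\theta/2)/\sinh(l_\gamma/2))$, where $\theta$ is the largest cone angle.

\begin{lemma}\label{holo}
Let $\rho_z$ be a holomorphic family of representations such that $\rho_0$ is the holonomy of $x$, and let $\eta>0$. On some neighbourhood of $0$, all the $l_m$ extend holomorphically and satisfy $|l_m(z)-l_m(x)|\le\eta\, l_m(x)$.
\end{lemma}

\noindent{\em Proof:} Write $D(t)=\operatorname{diag}(e^{t/2},e^{-t/2})$. The simple closed geodesics lie in a fixed compact set. Cut a multiple of one into segments of lengths $t\in[1,2]$. In frames along the geodesic, the holonomy of $\rho_z$ along a segment is $D(t)+O(|z|)$, uniformly. For small $z$, such a matrix maps the complex cone $|v_2|\le|v_1|$ strictly into itself, and on this cone it multiplies $v_1$ by $e^{t/2}(1+O(|z|))$. So the product has an attracting eigenline in the cone. The logarithm of its eigenvalue is holomorphic, and differs from its value at $0$ by $O(|z|)$ for each segment. $\Box$

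\medskip\noindent{\bf Definition:} For real $L$, a point $x\in\T(L)$ is \emph{balanced} if:
\begin{enumerate}
\item[(i)] every covector at $x$ is a nonnegative combination of the $dl_\gamma$;
\item[(ii)] there are $\eta>0$ and finitely many $y\in\T(L)$ such that every $m$ satisfies $l_m(y)\le(1-\eta)l_m(x)$ for one of these $y$.
\end{enumerate}

\begin{lemma}\label{bal}
Complete structures of finite area are balanced, and so are all sufficiently close structures with real $L$.
\end{lemma}

\noindent{\em Proof:} At a structure of finite area, $\lambda\mapsto d\log l_\lambda$ embeds the space of projective measured laminations as the boundary of a convex neighbourhood of $0$ in the cotangent space \cite[Theorem 5.1]{WT}. Hence the covectors $d\log l_m$, $m\neq 0$, are bounded away from $0$, and $0$ is interior to their convex hull.

By Lemma \ref{holo} and Cauchy's estimates, the first and second derivatives of $\log l_m$ in $(L,l,\tau)$ are locally bounded, uniformly in $m$. So both properties persist nearby. The second gives (i). The first gives (ii), with the points $y$ obtained by changing one coordinate by a small fixed amount. $\Box$

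\section{Trace functions and their expansions}

In sections 3 to 6, $L$ is real and fixed. By Wolpert's formulae \cite{Wo1,Wo2}, the Poisson bracket on $\T(L)$ is
\begin{equation}\label{FN}
\{F,G\}=\sum_i\big(\partial_{\tau_i}F\,\partial_{l_i}G-\partial_{l_i}F\,\partial_{\tau_i}G\big)
\end{equation}
in any Fenchel--Nielsen coordinates. Moreover $t(\gamma)F=\{F,l_\gamma\}$, and $t(\gamma)l_\alpha=-t(\alpha)l_\gamma$ is the sum of the cosines of the angles at the points of $\alpha\cap\gamma$.

\medskip\noindent{\bf Skein relations:} Let $E\subset M$ be an embedded closed 1-manifold. Define $X_E$ as a product over the components of $E$. The factor is $2\cosh(l_\gamma/2)$ for a curve $\gamma$, it is $2\cosh(L_j/2)$ for a component parallel to $\delta_j$, and it is $-2$ for a contractible component. The $X_E$ and the $\vartheta_m$ span the same space $\A$.

Let $\alpha$ be an oriented curve transverse to $E$. At each crossing $p$, number the corners $1$ (ahead, left), $2$ (behind, left), $3$ (behind, right) and $4$ (ahead, right). For a choice of signs $\sigma=(\sigma_p)$, let $E_\sigma$ be the smoothing of $\alpha\cup E$ which joins corners $1,3$ where $\sigma_p=1$, and corners $2,4$ where $\sigma_p=-1$. The trace identity and Goldman's formula \cite{Go} say that
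\begin{equation}\label{skein}
X_\alpha X_E=\sum_\sigma X_{E_\sigma},\qquad
\{X_\alpha,X_E\}=c_0\sum_\sigma\Big(\sum_p\sigma_p\Big)X_{E_\sigma},
\end{equation}
where $c_0$ is a universal constant. These are the product and the first order commutator in the Kauffman bracket skein algebra; see \cite{BFK1}, and \cite{DT} for the signs. In particular $\A$ is a Poisson algebra.

\medskip\noindent{\bf Charts:} Fix a pants decomposition $\PP=\{\gamma_1,\dots,\gamma_N\}$, whose curves we call \emph{cuffs}. Given coordinates $s=(l_1,\dots,l_N,\tau_1,\dots,\tau_N)$, a \emph{positive series} is a convergent sum
$$\sum_{q\in\frac14\ZZ^{2N}}c(q)e^{q\cdot s},\qquad c(q)\ge0.$$
Its coefficients are unique. A pointwise limit of positive series on an open set is a positive series. Indeed, boundedness at the points near $s$ gives a uniform bound $c(q)e^{q\cdot s}\le Ce^{-\epsilon|q|}$, so one may pass to the limit termwise along a subsequence.

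\begin{lemma}\label{chart}
After adding a function of the $l_j$ to each twist $\tau_i$, every $\vartheta_m$ is a positive series. In the series for $X_\alpha$, the exponent of $e^{\tau_i}$ is at most $i(\alpha,\gamma_i)/2$ in absolute value.
\end{lemma}

\noindent{\em Proof:} A point on a transversely oriented geodesic $G\subset\mathbf H^2$ determines, up to sign, a unimodular basis of $\RR^2$ whose vectors represent the left and right endpoints of $G$. We call this a frame. Sliding the point changes the frame by a matrix $D(t)$.

Cut each pair of pants into two ideal triangles whose edges spiral to the boundary or run into the cusps. The shears have the form $\half(\pm l\pm l'\pm l'')$ in the three boundary lengths. Let $G$ be a lift of a cuff which bounds the universal cover of a pair of pants. A fan of triangles, with common vertex at an endpoint of $G$, accumulates on $G$. Choose one of these triangles, and take the horocycle about that vertex through the points where the inscribed circle touches the two sides. This horocycle marks a point on $G$. In this way each cuff receives one marked point from each side. Let $\tau_i$ be the signed distance between them. It differs from the usual twist by a function of the lengths.

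Let $\beta$ be a curve not in $\PP$, and let $k\ge1$. In $k$ periods, a lift of $\beta$ crosses lifts $G_1,\dots,G_r$ of cuffs, with $G_u$ lying over $\gamma_{i(u)}$. Then
\begin{equation}\label{states}
2\cosh(kl_\beta/2)=\operatorname{tr}\prod_{u=1}^rD(\tau_{i(u)})A_u,
\end{equation}
where $A_u$ is the change of frame from a marked point of $G_u$ to one of $G_{u+1}$.

Replace $G_u$ and $G_{u+1}$ by edges far out in their fans, framed where they meet the horocycles. The change of frame is now a finite product of the matrices
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad D(t),$$
where each $t$ is an integer combination of shears. These framed edges converge to the framed $G_u$ and $G_{u+1}$. So the entries of $A_u$ are positive series in the $l_j$ alone, and the lemma follows from (\ref{states}). $\Box$

\medskip
We call these coordinates the \emph{chart} of $\PP$. If $m$ is supported on $\PP$, let $[F]_m$ be the coefficient of the monomial $e^{l_m/2}$ in a series $F$.

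\begin{lemma}\label{coef}
If $m$ is supported on $\PP$, then $[\vartheta_{m'}]_m$ is $1$ for $m'=m$, and $0$ for every other multicurve $m'$.
\end{lemma}

\noindent{\em Proof:} This is clear if $m'$ is supported on $\PP$. Otherwise write $m'=m_0+\sum k_j\beta_j$, where $m_0$ is supported on $\PP$ and each $\beta_j$ crosses $\PP$. The factor $\vartheta_{m_0}$ involves only lengths of cuffs that no $\beta_j$ crosses. So it suffices to show that $\prod_j2\cosh(k_jl_{\beta_j}/2)$ contains no monomial which is free of the $\tau_i$ and has nonnegative exponents in the lengths of all crossed cuffs. Suppose it contains one. Fix the lengths of the uncrossed cuffs. The monomial is then bounded below by a positive constant.

Expand the trace (\ref{states}) as a sum over \emph{states}, that is, choices of the left or right endpoint on each $G_u$. The term of a state is a positive series, and it does not depend on where the $G_u$ are framed. Our monomial occurs in a product $\Pi$ of such terms, one for each $\beta_j$. Thus $\Pi$ is bounded below by a positive constant. The choices in $\Pi$ are not all left and not all right, since those two products depend on the twists.

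Now prescribe the lengths $l_{\beta_j}$, and twist along all the $\beta_j$ for time $t$. The uncrossed cuffs keep their lengths. A crossed cuff $\gamma_i$ has length $t\sum_ji(\gamma_i,\beta_j)+O(1)$. By the cosine formula there is therefore a sequence $t\to\infty$ along which the cosines of all the crossing angles tend to $1$.

Frame each $G_u$ at its intersection with the lift of $\beta_j$. Along our sequence the changes of frame are bounded and become diagonal. So the term of a nonconstant state tends to $0$. The terms of the two constant states tend to $e^{\pm k_jl_{\beta_j}/2}$, and the same side gives the plus sign for every $j$. Hence $\Pi$ tends either to $0$, or to $\exp(\half\sum\pm k_jl_{\beta_j})$ with at least one minus sign. For suitable lengths $l_{\beta_j}$ this limit is as small as we like, a contradiction. $\Box$

\medskip
So the $\vartheta_m$ are a basis of $\A$. For $F\in\A$, the number $[F]_m$ is the coefficient of $\vartheta_m$ in $F$, whichever $\PP$ containing the support of $m$ is used. It follows that products of basis elements have nonnegative coefficients, which is the theorem of \cite{DT}.

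\section{A summation formula}

Fix a chart and write $\vartheta_m=\sum_qc_m(q)e^{q\cdot s}$. Let $\Lambda$ be the lattice generated by all the exponents that occur, and let $d$ be its rank.

\begin{lemma}\label{sum}
If $x$ is balanced, then for every $q\in\Lambda$,
$$\sum_mc_m(q)\,e^{-l_m(x)/2}=e^{-q\cdot s(x)}.$$
\end{lemma}

\noindent{\em Proof:} Lengths are evaluated at $x$ unless stated otherwise. The series $\sum_me^{-l_m(x)}\vartheta_m$ converges near $x$. By (i) we may add to it a finite nonnegative combination of the $\vartheta_\gamma$ so that its differential at $x$ vanishes. After scaling we obtain
$$P=\sum_mp_m\vartheta_m,\qquad p_m>0,\qquad P(x)=1,\qquad dP(x)=0.$$
All the coefficients below are nonnegative, so infinite sums may be rearranged. In particular $P^n=\sum_m[P^n]_m\vartheta_m$. Put
$$u_n(m)=[P^n]_m/[P^n]_0.$$

\noindent{\em Step one: the limit of $u_n$.} In any chart, the values at $x$ of the monomials of $P$ define a probability measure $\mu$ on the lattice $\Lambda$ of that chart. It has mean zero and finite variance, it charges $0$, and its support generates $\Lambda$. The local limit theorem \cite[\S7]{Sp} gives $\kappa>0$ and a positive definite form $Q$ such that
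\begin{equation}\label{llt}
n^{d/2}\mu^{*n}(q)-\kappa e^{-Q(q)/n}\to0\quad\text{uniformly in }q\in\Lambda.
\end{equation}
In particular $\mu^{*n}(q)/\mu^{*n}(0)\to1$ for each $q$. Use a chart whose cuffs contain the support of $m$, and take for $q$ the exponent of $e^{l_m/2}$. By Lemma \ref{coef}, $\mu^{*n}(q)=[P^n]_me^{l_m/2}$ and $\mu^{*n}(0)=[P^n]_0$. Hence
$$u_n(m)\to e^{-l_m/2}.$$

\noindent{\em Step two: a uniform bound.} Return to the given chart. Evaluate $\vartheta_m$ at the points obtained from $x$ by changing one coordinate by a small amount $\pm\epsilon$. Lemma \ref{holo} gives
$$\sum_qc_m(q)e^{q\cdot s(x)}e^{\epsilon\|q\|_\infty}\le Ce^{l_m}.$$
Also $\vartheta_m(x)\ge e^{l_m/2}$. So there is $C_1$, independent of $m$, such that the monomials with $\|q\|_\infty\le C_1(1+l_m)$ contribute at least $\half e^{l_m/2}$ to $\vartheta_m(x)$.

Take $k=\lceil C_2(1+l_m)^2\rceil$ with $C_2$ large. By (\ref{llt}),
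$$[\vartheta_mP^k]_0=\sum_qc_m(q)e^{q\cdot s(x)}\mu^{*k}(-q)\ge C^{-1}(1+l_m)^{-d}e^{l_m/2}.$$
Positivity gives $[P^{n+k}]_0\ge[P^n]_m[\vartheta_mP^k]_0$. By (\ref{llt}), $[P^n]_0$ is comparable to $(1+n)^{-d/2}$, so $[P^{n+k}]_0\le C[P^n]_0$. Therefore, for all $n$ and $m$,
$$u_n(m)\le C(1+l_m)^de^{-l_m/2}.$$

\noindent{\em Step three.} Fix $q$. For every $y$ we have $c_m(q)\le e^{-q\cdot s(y)}\vartheta_m(y)$, so (ii) gives $c_m(q)\le C_qe^{(1-\eta)l_m/2}$. Taking the coefficient of $e^{q\cdot s}$ in $P^n$, we get
$$\sum_mu_n(m)c_m(q)=e^{-q\cdot s(x)}\,\frac{\mu^{*n}(q)}{\mu^{*n}(0)}.$$
Let $n\to\infty$ and apply dominated convergence. $\Box$

\medskip
Now let $F=\sum_{p\in\Lambda}c(p)e^{p\cdot s}$ converge absolutely at $x$, and let $m$ be supported on $\PP$. Applying the lemma to each monomial of $F$ gives
\begin{equation}\label{eigen}
\sum_{m'}e^{-l_{m'}(x)/2}\,[F\vartheta_{m'}]_m=F(x)\,e^{-l_m(x)/2}.
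\end{equation}

\section{The variation along a twist}

\noindent{\em Proof of Theorem \ref{var}:} By Lemma \ref{bal}, $x$ is balanced. Let $m=\sum k_i\gamma_i$ be supported on $\PP$, and put $t(m)=\sum k_it(\gamma_i)$. Rewrite (\ref{FN}) as
$$\{F,G\}=\sum_i\big(\partial_{l_i}(G\,\partial_{\tau_i}F)-\partial_{\tau_i}(G\,\partial_{l_i}F)\big).$$
For $F,G\in\A$, every term is a finite sum $\sum_nf_n(l)e^{n\cdot\tau/2}$. The part with $n=0$ is not changed by the shift of the twists made in Lemma \ref{chart}. A derivative with respect to $\tau_i$ has no such part. Hence
$$[\{X_\alpha,\vartheta_{m'}\}]_m=\half\,[\vartheta_{m'}\,t(m)X_\alpha]_m.$$

Put $B(m',m)=e^{-l_{m'}/2}[\{X_\alpha,\vartheta_{m'}\}]_m$. By (\ref{eigen}) and the identity $t(m)l_\alpha=-t(\alpha)l_m$,
\begin{equation}\label{row}
\sum_{m'}B(m',m)=\half e^{-l_m/2}\,t(m)X_\alpha=\sinh(l_\alpha/2)\;t(\alpha)e^{-l_m/2}.
\end{equation}
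By Lemma \ref{chart}, each coefficient of $t(m)X_\alpha$ is at most $\half i(\alpha,m)$ times the corresponding coefficient of $X_\alpha$, in absolute value. So (\ref{eigen}) also gives
$$\sum_{m'}|B(m',m)|\le\tfrac14\,i(\alpha,m)\,X_\alpha\,e^{-l_m/2}.$$
The collar lemma gives $i(\alpha,m)\le Cl_m$. Thus the double series
$$\sum_{m,m'}B(m',m)\,\nu(\vartheta_m)$$
converges absolutely. Summing first over $m$ gives $e^{-l_{m'}/2}\nu(\{X_\alpha,\vartheta_{m'}\})=0$ for each $m'$. Summing first over $m'$ gives, by (\ref{row}), $\sinh(l_\alpha/2)$ times the series in the theorem. $\Box$

\medskip
By (i), the fields $t(\alpha)$ span the tangent space at $x$. So the differential of $\sum_m\nu(\vartheta_m)e^{-l_m/2}$ vanishes there.

\section{Height functions and Goldman's bracket}

A height function $h$ is determined by $m(h)$ and the signs of its jumps, because $\tilde M$ is connected and $h$ is odd. So at most $2^N$ of them have a given $m(h)$. Join a region of $\tilde M$ to its image under $\iota$ by a path that crosses each lifted curve at most once. This gives the first of the bounds
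\begin{equation}\label{bounds}
|h|\le|m(h)|,\qquad|w(h)|\le2^{-\chi};
\end{equation}
the second holds because $|\phi|\ge\half$. Define a linear form on $\A$ by
$$\nu(\vartheta_m)=\sum_{m(h)=m}w(h)\exp\Big(\half\sum_jh_jL_j\Big),$$
so that $Z=\sum_m\nu(\vartheta_m)e^{-l_m/2}$.

\begin{lemma}\label{trace}
$\nu$ is a Poisson trace.
\end{lemma}

\noindent{\em Proof:} We first claim that for every embedded closed 1-manifold $E$,
\begin{equation}\label{sos}
\nu(X_E)=\sum_hw(h)\exp\Big(\half\sum_jh_jL_j\Big).
\end{equation}
Here $h$ runs over the odd locally constant functions $\tilde M\setminus\tilde E\to\half+\ZZ$ which jump by $\pm1$ across every component, and $w(h)$ is the product over the regions of $M\setminus E$.

Adding an innermost contractible circle inside a region of height $n$ multiplies the right hand side by
$$\frac{\phi(n+1)+\phi(n-1)}{\phi(n)}=-2.$$
Adding a circle next to $\delta_j$ multiplies it by $e^{L_j/2}+e^{-L_j/2}$, since an annulus has Euler characteristic $0$. Finally, suppose $E$ contains $k$ parallel copies of a curve $\gamma$. The number of ways to make a total jump $r$ across them is the coefficient of $e^{rl_\gamma/2}$ in $X_\gamma^k$. If $r=0$, then $\gamma$ can be erased without changing $w$. This proves (\ref{sos}).

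Now apply (\ref{sos}) to each $E_\sigma$ in (\ref{skein}). A function counted for $E_\sigma$ is an odd function $h$ on the faces of the lift of $\alpha\cup E$. It jumps by $\pm1$ across each edge, and it has equal values on the two corners joined at each crossing. Joining two corners lowers the Euler characteristic of a region by one. If $n_1,\dots,n_4$ are the heights of the corners at a lift of $p$, put
$$W_p^\pm=\frac{1_{n_1=n_3}}{\phi(n_1)}\pm\frac{1_{n_2=n_4}}{\phi(n_2)}.$$
Then
$$\nu(\{X_\alpha,X_E\})=c_0\sum_hW(h)\sum_pW_p^-\prod_{p'\ne p}W_{p'}^+,$$
where $W(h)$ is the product of the factors from the faces and the boundary.

Let $Q_p=n_1^2-n_2^2+n_3^2-n_4^2$. We check that
$$W_p^-=-\half Q_pW_p^+.$$
At least one pair of opposite corners has equal heights. If only $n_1=n_3$, then $Q_p=-2$ and $W_p^-=W_p^+$. If only $n_2=n_4$, then $Q_p=2$ and $W_p^-=-W_p^+$. If $n_1=n_3=n$ and $n_2=n_4=n'=n\pm1$, then $\phi(n')/n'=-\phi(n)/n$, and so
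$$\frac{W_p^-}{W_p^+}=\frac{n'+n}{n'-n}=n'^2-n^2=-\half Q_p.$$

It remains to see that $\sum_pQ_p=0$ for each $h$. The function $h^2$ descends to $M$. Along $\alpha$, consider its value on the left minus its value on the right. At $p$ this difference increases by $(n_1^2-n_4^2)-(n_2^2-n_3^2)=Q_p$. Since $\alpha$ is closed, these increments add up to $0$. $\Box$

\section{The value at infinity}

\noindent{\em Proof of Theorem \ref{main}(a):} Let $\mathcal C$ be the set of structures with $L_j=\ii\theta_j$ and $0\le\theta_j<\pi$. It is connected. By (\ref{bounds}) and Lemma \ref{holo}, the series $Z$ converges absolutely to a holomorphic function of $(L,l,\tau)$ near each point of $\mathcal C$.

Near a point with $L=0$, Theorem \ref{var} and Lemma \ref{trace} apply for all small real $L_j\ge0$. Hence the derivatives of $Z$ in $l$ and $\tau$ vanish identically near that point. By analytic continuation they vanish on all of $\mathcal C$.

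Fix the angles. Choose $\PP$ containing the curve $\gamma_1$ that defines the cover. Give every cuff length $\epsilon$, and let $\epsilon\to0$. We split the series according to whether $m(h)$ is supported on $\PP$.

\heading{Calculation 1: jumps along the cuffs}

Choose a sheet over $M\setminus\gamma_1$. The height functions supported on subsets of $\PP$ correspond to arbitrary choices of $n_Y\in\half+\ZZ$, one for each of the $-\chi$ pairs of pants $Y$. Their total contribution is
$$\sum_{(n_Y)}\ \prod_Y\frac{e^{\ii n_Yt_Y}}{\phi(n_Y)}\ \prod_{i=1}^Ne^{-\epsilon|J_i|/2}.$$
Here $J_i=n_Y\pm n_{Y'}$ is the jump across $\gamma_i$. The number $t_Y$ is a sum of at most two terms $\pm\theta_j/2$, so $|t_Y|<\pi$.

Write $e^{-\epsilon|J_i|/2}=\mathbf E\,e^{\ii J_i\xi_i}$, where the $\xi_i$ are independent Cauchy variables of scale $\epsilon/2$. The series
$$f(t)=\sum_{n\in\frac12+\ZZ}\frac{e^{\ii nt}}{n\sin\pi n}$$
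is the Fourier series of a square wave. Its symmetric partial sums are uniformly bounded, and $f(t)=\pi$ for $|t|<\pi$. By dominated convergence, the contribution equals
$$\mathbf E\prod_Yf(t_Y+\xi_Y),$$
where each $\xi_Y$ is a signed sum of some of the $\xi_i$. This tends to $\pi^{-\chi}$.

\heading{Calculation 2: jumps across the cuffs}

For the other height functions write $m(h)=m_0+m_1$, where $m_0$ is supported on $\PP$, and $m_1\ne0$ consists of curves that cross $\PP$. Each cuff lifts to a closed curve, around which the jumps of $h$ add up to zero. So every $r_i=i(m_1,\gamma_i)$ is even.

Fix $m_1$. Then $h$ is determined by its values $n_R$ on chosen sheets over the regions cut out by $m_1$ and the uncrossed cuffs. There are at most $-\chi$ regions, and each has $\chi(R)\le-1$. Put $\eta=1/(10|\chi|)$. By (\ref{bounds}),
$$|w(h)|\le C|m(h)|^{1/10}\prod_R|n_R|^{-1-\eta}.$$
Therefore, with $C$ independent of $m_1$,
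\begin{equation}\label{logs}
\sum_{h\text{ with given }m_1}|w(h)|\,|m(h)|^{-1/10}\le C.
\end{equation}
For small $\epsilon$ every curve has length at least $\epsilon$, so $|m|\le l_m/\epsilon$. Also $|e^{h_jL_j/2}|=1$. The terms under consideration thus have total absolute value at most
\begin{equation}\label{rest}
C\epsilon^{-1/10}\sum_{m_1}e^{-\frac9{20}l_{m_1}}.
\end{equation}

Homotope a component $k\beta$ of $m_1$, traversed $k$ times, to a path made alternately of orthogeodesics between cuffs and segments of cuffs. Let $d_u$ be the lengths of the former and $s_u$ the signed lengths of the latter. Then
\begin{align*}
2\cosh(kl_\beta/2)&=\operatorname{tr}\prod_uD(s_u)\begin{pmatrix}\cosh(d_u/2)&\sinh(d_u/2)\\ \sinh(d_u/2)&\cosh(d_u/2)\end{pmatrix}\\
&\ge\prod_ue^{|s_u|/2}\sinh(d_u/2).
\end{align*}
The collar lemma gives $\sinh(d_u/2)\ge(C\epsilon)^{-1}$.

A Dehn twist about $\gamma_i$ shifts each $s_u$ on that cuff by $\epsilon$. By the Dehn--Thurston parametrisation \cite{PH}, the $m_1$ with given $(r_i)$ form at most $\prod_{r_i>0}r_i$ orbits under the twists about the crossed cuffs. Sum over each orbit, keeping one $s_u$ for each crossed cuff. We obtain
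$$\sum_{m_1}e^{-\frac9{20}l_{m_1}}\le C\sum_{(r_i)\ne0}\ \prod_{r_i>0}\frac{Cr_i}{\epsilon}\,(C\epsilon)^{\frac9{10}r_i}=O(\epsilon^{4/5}),$$
because each nonzero $r_i$ is at least $2$. So (\ref{rest}) tends to $0$, and $Z=\pi^{-\chi}$ on $\mathcal C$. $\Box$

\medskip\noindent{\bf Remark:} Near a cusped structure, $Z$ is a holomorphic function of $L$ alone. We have shown that it equals $\pi^{-\chi}$ on an open subset of $\ii\RR^b$. So (\ref{Z}) also holds for all bordered structures close to a cusped one.

\section{Long boundaries}

\noindent{\bf Summation over a support:} Let $h$ have support $S$, and let $v_1<\dots<v_r$ be the values of $|h|$. Let $V_i\subset M\setminus S$ be the set where $|h|\ge v_i$. Let $g_i$ be the function equal to $\operatorname{sign}h$ over $V_i$ and to $0$ elsewhere. Then
$$h=\sum_ik_ig_i,\qquad k_1=v_1\in\half+\ZZ_{\ge0},\qquad k_i=v_i-v_{i-1}\in\ZZ_{\ge1}\quad(i\geq 2).$$
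Call $(g_1,\dots,g_r)$ the \emph{type} of $h$. Each $S$ has boundedly many types, and within a type the $k_i$ are arbitrary.

Across any curve, the nonzero jumps of the $g_i$ all have the same sign. So $m(h)=\sum k_im_i$, where $m_i$ is the multicurve of jumps of $g_i$. Each $m_i$ is nonzero, since $g_i$ is odd and $\tilde M$ is connected. With $V_{r+1}=\emptyset$, put
$$f_i=\half\sum_jg_i(\tilde\delta_j)L_j-\half l_{m_i},\qquad e_i=-\chi(V_i\setminus V_{i+1}),\qquad\varepsilon_i=(-1)^{\chi(V_i)}.$$
The term of $h$ in (\ref{Z}) is
$$\varepsilon_1^{k_1-1/2}\prod_{i\ge2}\varepsilon_i^{k_i}\ \prod_iv_i^{-e_i}e^{k_if_i}.$$
Write each $v_i^{-e_i}$ as a gamma integral, and put $U_i=u_i+\dots+u_r$. When all $f_i<0$, the sum over the type is
\begin{equation}\label{poly}
\int\frac{e^{(f_1-U_1)/2}}{1-\varepsilon_1e^{f_1-U_1}}\ \prod_{i\ge2}\frac{\varepsilon_ie^{f_i-U_i}}{1-\varepsilon_ie^{f_i-U_i}}\ \prod_i\frac{u_i^{e_i-1}du_i}{(e_i-1)!},
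\end{equation}
with each $u_i$ running over $\RR_+$. This is a multiple polylogarithm.

In general we \emph{define} the sum over the type by (\ref{poly}), with each $u_i$ running over the ray $e^{-\ii\varphi}\RR_+$. Here $0<\varphi<\pi/2$ and $\tan\varphi\sum L_j<\pi$. This is the boundary value of the principal branch at $f_i+\ii0$, and it agrees with the series when all $f_i<0$.

Since $f_i\le\half\sum L_j$, a denominator can vanish on the contour only if $\varepsilon_i=1$ and $f_i=U_i=0$. The integral converges and is continuous in the real variables $f_i$ even there. To see this, note that $|1-e^{f_i-U_i}|\ge C^{-1}\min(1,|U_i|)$. Write each $u_i$ as a sum of $e_i$ variables, which absorbs the factor $u_i^{e_i-1}$. The $U_i$ with $\varepsilon_i=1$ are then sums over nested sets of variables, of distinct even sizes. So each such $|U_i|$ dominates the geometric mean of its own pair of variables, and the product of the $|U_i|^{-1}$ is locally integrable.

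We have $\sum_il_{m_i}\ge l_S:=\sum_{\gamma\in S}l_\gamma$. So (\ref{poly}) is $O(e^{-l_S/4})$, and the series over $S$ converges absolutely. If $\sum L_j$ is less than the length of every curve, then all the $f_i$ are negative and bounded away from $0$. The same bound then holds for the sum of the absolute values of the terms, so (\ref{Z}) itself converges absolutely.

\medskip\noindent{\em Proof of Theorem \ref{main}(b):} Take shear coordinates $s$ for $x$ on an ideal triangulation \cite{WT}. Let $x_t$ be the structure with coordinates $ts$. It has boundary lengths $tL$, and $x_0$ is cusped.

The matrices in the proof of Lemma \ref{chart} show that $2\cosh(kl_\gamma(x_t)/2)$ is a finite sum of terms $e^{ct}$ with $c$ real. Its logarithm is therefore convex in $t$, and this logarithm divided by $t$ is nonincreasing for $t>0$. Divide by $k$ and let $k\to\infty$. We find that $l=l_m(x_t)$ has the same two properties. Thus $l-tl'$ is nonnegative and nonincreasing. For $m\ne0$ it is analytic and positive at $t=0$, so it never vanishes. Hence at any zero $t_0\ge0$ of one of the functions $f_i(t)$ we have $t_0>0$ and
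$$t_0f_i'(t_0)=\half\big(l_{m_i}-t_0l_{m_i}'\big)>0.$$

By Lemma \ref{holo}, all the $f_i$ are holomorphic on a common neighbourhood of $[0,1]$, and only finitely many distinct ones have real part exceeding $-1$ anywhere on it. After shrinking this neighbourhood, the integrals (\ref{poly}) are holomorphic off finitely many slits $f_i(t)\in e^{-\ii\varphi}\RR_{\ge0}$. Since $f_i'(t_0)>0$, each slit leaves the real axis into the lower half plane. Off the slits, the series over $S$ converges locally uniformly, by the estimate above.

The sum is therefore holomorphic along $[0,1]$, with small detours into the upper half plane around finitely many points. It equals $\pi^{-\chi}$ for small $t>0$, by the remark in section 7. So it equals $\pi^{-\chi}$ for all but finitely many $t\in[0,1]$, and by continuity at $t=1$. $\Box$

\medskip\noindent{\bf The one holed torus:} A curve $\gamma$ in the chosen class has two types. For both, $r=e_1=1$ and $\varepsilon_1=-1$, while $f_1=\pm L/2-l_\gamma$. The integral (\ref{poly}) is $2\arctan e^{f_1/2}$. So for every $L$ the contribution of $\gamma$ is
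$$2\arctan e^{L/4-l_\gamma/2}+2\arctan e^{-L/4-l_\gamma/2}=2\arctan\left(\frac{\cosh(L/4)}{\sinh(l_\gamma/2)}\right).$$

\section{The trivial cover}

\noindent{\em Proof of Theorem \ref{trivial}:} Now $h$ is determined by $m(h)$, the signs of its jumps and an additive integer constant. H\"older's inequality gives
$$\sum_{m(h)=m}|w(h)|\le2^N\sum_{n\in a+\ZZ}|n|^\chi<\infty.$$
The proof of Lemma \ref{trace} applies as written. It uses only that $\phi(n)=\pm n$ with alternating signs, and its sums converge absolutely because $\chi\le-2$. By Theorem \ref{var}, the series is constant on Teichm\"uller space.

Pinch any pants decomposition. In Calculation 1, the square wave is replaced by
$$\sum_{k\in\ZZ}\frac{(-1)^ke^{\ii kt}}{a+k}=\frac{\pi e^{-\ii at}}{\sin\pi a}\qquad(|t|<\pi),$$
whose symmetric partial sums are also uniformly bounded. The limit is therefore $(\pi/\sin\pi a)^{-\chi}$.

In Calculation 2 the $r_i$ are again even, and only (\ref{logs}) needs a new proof. Write $m=m(h)$. If $\min|h|\le2|m|$, then $|h|\le3|m|$ and the earlier argument applies. Otherwise $|h|$ varies by a factor of at most $2$, and summing $|w(h)|$ over the additive constant gives $O(|m|^{\chi+1})$. Up to that constant, $h$ is determined by its jumps along a spanning tree of the graph dual to the regions. These are at most $-\chi-1$ integers, each bounded by $|m|$ in absolute value. The sum of $|m|^{\chi+1-1/10}$ over them is bounded independently of $m_1$, which proves (\ref{logs}). $\Box$

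\begin{thebibliography}{99}

\bibitem{BFK1} D.~Bullock, C.~Frohman and J.~Kania-Bartoszy\'nska, Understanding the Kauffman bracket skein module, {\em J. Knot Theory Ramifications} 8 (1999).

\bibitem{BFK2} D.~Bullock, C.~Frohman and J.~Kania-Bartoszy\'nska, The Yang--Mills measure in the Kauffman bracket skein module, {\em Comment. Math. Helv.} 78 (2003).

\bibitem{DP} E.~Dryden and H.~Parlier, Collars and partitions of hyperbolic cone-surfaces, {\em Geom. Dedicata} 127 (2007).

\bibitem{FG} V.~Fock and A.~Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, {\em Publ. Math. IH\'ES} 103 (2006).

\bibitem{Go} W.~Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, {\em Invent. Math.} 85 (1986).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, Canonical bases for cluster algebras, {\em J. Amer. Math. Soc.} 31 (2018).

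\bibitem{Hu} Y.~Huang, A McShane-type identity for closed surfaces, {\em Nagoya Math. J.} 219 (2015).

\bibitem{LT} F.~Luo and S.~P.~Tan, A dilogarithm identity on moduli spaces of curves, {\em J. Differential Geom.} 97 (2014).

\bibitem{MM} Yu.~Makeenko and A.~Migdal, Exact equation for the loop average in multicolor QCD, {\em Phys. Lett. B} 88 (1979).

\bibitem{M1} G.~McShane, Length series on Teichmuller space, arXiv:math/0403041.

\bibitem{M2} G.~McShane, Weierstrass points and simple geodesics, {\em Bull. London Math. Soc.} 36 (2004).

\bibitem{M3} G.~McShane, Simple geodesics on surfaces of genus 2, {\em Ann. Acad. Sci. Fenn. Math.} 31 (2006).

\bibitem{PH} R.~Penner with J.~Harer, {\em Combinatorics of Train Tracks}, Princeton University Press, 1992.

\bibitem{Sp} F.~Spitzer, {\em Principles of Random Walk}, second edition, Springer, 1976.

\bibitem{TWZ} S.~P.~Tan, Y.~L.~Wong and Y.~Zhang, Generalizations of McShane's identity to hyperbolic cone-surfaces, {\em J. Differential Geom.} 72 (2006).

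\bibitem{DT} D.~Thurston, Positive basis for surface skein algebras, {\em Proc. Natl. Acad. Sci. USA} 111 (2014).

\bibitem{WT} W.~Thurston, Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039.

\bibitem{Wi} E.~Witten, On quantum gauge theories in two dimensions, {\em Comm. Math. Phys.} 141 (1991).

\bibitem{Wo1} S.~Wolpert, On the symplectic geometry of deformations of a hyperbolic surface, {\em Ann. of Math.} 117 (1983).

\bibitem{Wo2} S.~Wolpert, On the Weil--Petersson geometry of the moduli space of curves, {\em Amer. J. Math.} 107 (1985).

\end{thebibliography}

\end{document}
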